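\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Capacity of Encryption with Synchronized Time-Delayed Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a message can be sent in the delay time of two synchronized logistic maps.
For channel noise of small amplitude $\xi$ and any coupling $\alpha>0$, the capacity is $\log_2(1/2\xi)-D(\alpha)+o(1)$ bits per step, where $D(\alpha)$ is a large deviation rate of the conditional Lyapunov exponent.
We construct a delay time modulation that attains this rate without error for every message, and we prove that no synchronizing signal does better.
The synchronization threshold is thereby replaced by a loss of less than one bit per step.
Also we show that the scheme gives secrecy without a key against a noisier eavesdropper.
\end{abstract}

\maketitle

Two chaotic systems can be synchronized by a single transmitted signal \cite{Sync}, and this allows a message to be sent on a chaotic carrier \cite{Comm}.
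The early masking methods were broken by reconstructing their low-dimensional dynamics \cite{Extract}.
Time-delayed systems supply carriers of much higher dimension \cite{TD}, but a fixed delay time can be read from the signal, after which the message is again exposed \cite{Read}.
Delay time modulation (DTM) was introduced to remove this signature \cite{DTM}.

Kye, Choi, Kim, and Park \cite{Kye} then put the message itself into the delay time, and tested the idea numerically on a pair of logistic maps.
With a null message they found synchronization above a coupling of about $0.32$.
Under a noise of amplitude $10^{-6}$ they observed bit flips, which they suppressed by tuning a detection threshold and by sending each bit five times.
Later work has given other encodings and an experiment with switched delays \cite{Later}, a digital key that conceals the delay \cite{Key}, and a sufficient condition for synchronization with strong coupling and a slowly varying delay \cite{Ghosh}.
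To our knowledge, neither the best possible rate of the scheme nor a guarantee that holds for all messages has been obtained.

Meanwhile, synchronization has been studied as a problem of information transfer.
A suitably designed receiver can track a chaotic source when the channel capacity exceeds the entropy of the source, and bounds are known for observers with limited data rate \cite{Info}.
The information exchanged by coupled chaotic systems has also been related to their Lyapunov exponents \cite{Channel}.
These results do not say how much room is left for a message when one and the same signal must carry it and must stabilize a given response system.

In this Letter, we answer this question for the system of Ref.~\cite{Kye}.
We keep its two maps and change the rule that selects and identifies the delay time.
With the new rule the maps stay synchronized at every positive coupling, every message is decoded without error, and the rate is optimal at small noise, including the additive constant.
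The construction borrows from communication by controlled chaos \cite{Hayes} and from targeting \cite{Target}.

First, we fix the system and state the result.
Let $f(x)=4x(1-x)$, $0<\alpha<1$, and $a=1-\alpha$.
The transmitter is
\begin{equation}
y_n=x_{n-\tilde\tau_n},\quad u_n=ax_n+\alpha y_n,\quad x_{n+1}=f(u_n),
\label{tx}
\end{equation}
where the delay $\tilde\tau_n\in\{0,\dots,\tau_m-1\}$ carries the message and $y_n$ is sent.
The receiver is
\begin{equation}
x'_{n+1}=f(ax'_n+\alpha\hat y_n),
\label{rx}
\end{equation}
where $\hat y_n$ is $y_n+\xi_n$ clipped to $[0,1]$.
The noise has amplitude $\xi$ if $|\xi_n|\le\xi$ for all $n$.
Throughout, $\log$ has base 2.

For an initial state $x$ and an arbitrary drive word $w=(y_0,\dots,y_{n-1})\in[0,1]^n$, an infinitesimal synchronization error is multiplied by
\begin{equation}
J_n(x,w)=\prod_{k=0}^{n-1}a|f'(u_k)| .
\end{equation}
Let $V_n(x,t)$ be the volume of the set of words with $J_n(x,w)\le t$.
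We shall see that the limit
\begin{equation}
D(\alpha)=-\lim_{n\to\infty}\frac1n\log v_n,\qquad v_n=\inf_xV_n(x,1),
\label{D}
\end{equation}
exists.
It measures how rarely a white drive gives a nonpositive conditional Lyapunov exponent.
We put
\begin{equation}
R(\xi)=\log\frac1{2\xi}-D(\alpha).
\end{equation}
For each $\alpha$ and each $\epsilon>0$ there are positive constants $C,r,\eta,\xi_0$ such that (A) and (B) below hold for all $\xi<\xi_0$.

(A) There are an initial history and a modulation with $\tau_m\le C\xi^{-1}\log(1/\xi)$ that carry at least $R(\xi)-\epsilon$ bits per step.
Every message is decoded correctly under every noise of amplitude $\xi$.
If $|x'_0-x_0|\le r$, then for every message and every noise of amplitude $\zeta\in[0,\xi_0]$,
\begin{equation}
|x'_n-x_n|\le C\left(\zeta+2^{-n/C}|x'_0-x_0|\right).
\label{sync}
\end{equation}

(B) Take any rule, possibly random, that assigns drives $y\in[0,1]^N$ to $\mathcal M$ equally likely messages.
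Suppose that the receiver, started from a fixed state, stays within $\eta$ of the transmitter for every message and every noise of amplitude $\xi$.
If the $\xi_n$ are independent and uniform on $[-\xi,\xi]$, then any decoder is correct with probability at most
\begin{equation}
C_\xi\,2^{[R(\xi)+\epsilon]N}/\mathcal M,
\label{conv}
\end{equation}
where $C_\xi$ does not depend on $N$.

(C) The loss satisfies $0\le D(\alpha)\le1-\alpha$.
It vanishes for $\alpha\ge0.46$ and tends to $1$ as $\alpha\to0$.

In (B) the drive need not be a delayed state, so DTM is as good as any other way of driving the two maps.
We note also that the threshold $0.32$ does not hold for all messages under the original rule.
The message that keeps $\tilde\tau_n=0$ gives the conditional exponent $\ln2a$ for typical initial states, and this is positive for $\alpha<1/2$.

Now we describe the scheme.
Time is divided into frames of $P$ steps, and the states at the last $q$ multiples of $P$ are called markers.
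We fix a public grid $g_1,\dots,g_q$ with spacing $d$, and keep one marker within $\theta$ of each grid point.
The initial history is chosen so that this holds at $n=0$.
Only markers are ever sent, so that
\begin{equation}
\tilde\tau_n=\tau_n+m_nP,\qquad \tau_n=n\ \mathrm{mod}\ P,
\end{equation}
with $0\le m_n<q$ and $\tau_m=qP$.
Here $\tau_n$ is the bare delay time.
In most of a frame $m_n$ is set by the message.
In the last few steps, which we call the renewal, the transmitter chooses $m_n$ so as to steer its own state to the grid point of the oldest marker.
The receiver rounds $\hat y_n$ to the grid.
Since the markers are renewed in cyclic order, this identifies $m_n$, and it does so without error if
\begin{equation}
\xi+\theta<d/2 .
\label{dec}
\end{equation}

The difficulty is that a new marker must be placed to an accuracy $\theta$ by means of controls whose spacing $d$ is much larger.
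We solve it by passing close to the critical point $1/2$, where $f$ turns a coarse control into a fine one.

For demonstration, we take $\alpha=0.7$ and $\xi=10^{-6}$, as in Ref.~\cite{Kye}.
Let $q=240000$, $g_1=0.34$, $d=2.2\times10^{-6}$, $\theta=5\times10^{-8}$, and $P=100$.
Then Eq.~(\ref{dec}) holds, and each point of $[0.34,0.867]$ is within $\delta=1.15\times10^{-6}$ of a marker.
All drives lie in $[0.339,0.869]$, so $a|f'(u)|<0.98$ and $\alpha|f'(u)|<2.3$ for every state.
Hence, for every message and every $x'_0$, the error $|x'_n-x_n|$ eventually stays below $120\xi$.

The renewal takes four steps, and we plan the last one first.
Let $u\in[0.68,0.9063]$ be the larger preimage of the target grid point.
Take the marker $y$ nearest to $[u-a(1-10^{-4})]/\alpha\in[0.54,0.867]$.
It maps the state $z=(u-\alpha y)/a$ exactly to the target, and $0<1-z<1.03\times10^{-4}$.
In the first two steps we send the largest marker, which brings any state to some $x\in[0.37,0.83]$.
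In the third we send the marker nearest to $(u^*-ax)/\alpha\in[0.35,0.57]$, where $u^*$ is the larger preimage of $z$.
As $|f'|<0.041$ within $\delta$ of $u^*$, the new state misses $z$ by less than $0.041\alpha\delta<\theta$.
The fourth step only reduces this error.

The other 96 steps are free, and the rate is $0.96\log q>17.1$ bits per step with no error.
No code for this channel can exceed $\log(1+1/2\xi)<19$ bits per step, while the roughly 100 delays used in Ref.~\cite{Kye} can carry fewer than 7.
The gain requires a longer buffer, here $\tau_m=2.4\times10^7$.

To treat every coupling, we analyze the statistics of $J_n$.
We regard the $y_k$ as independent and uniform on $[0,1]$, so that volumes are probabilities.
Fix an integer $K$ with $2^K\alpha>2\pi$.
From $f^K(\sin^2\phi)=\sin^2(2^K\phi)$ and $|d\sin^2\phi/d\phi|\le1$, we see that $f^K$ maps every interval of length at least $\alpha/2$ onto $[0,1]$.

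Given $x_0$, the vector $(u_0,\dots,u_K)$ is uniform on the open set where $0<u_k-ax_k<\alpha$ for all $k$.
This set contains a point with any prescribed $u_K\in(0,1)$: choose $u_0$ with $f^K(u_0)=u_K$, and take $y_k=x_k$ for $k\ge1$.
The density of $u_K$ is therefore positive on $(0,1)$, and by Fatou's lemma it is lower semicontinuous in $(x_0,u_K)$.
So on each compact subset of $(0,1)$ it has a positive lower bound independent of $x_0$.

Let $M=2K+1$, $h=a\alpha/16$, and $A=[h,1-h]$.
For $t\ge1$, the event $|u_K-1/2|\le4^{-2K}/8t$ forces $J_M\le1/t$.
We apply the density bound once to $u_K$ and once to $u_M$, and obtain
\begin{equation}
\mathrm{Prob}(J_M\le1/t,\ u_M\in E)\ge c|E|/t
\label{mix}
\end{equation}
for all $x_0$ and all Borel sets $E\subset A$, with $c>0$ depending only on $\alpha$.
Define
\begin{equation}
W_n(t)=\int_A\mathrm{Prob}(J_n\le t\mid u_0=u)\,du .
\end{equation}
Equation (\ref{mix}) gives $v_{M+n}\ge cW_n(t)/t$.
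For $t=4^n$ this shows that $v_{M+n}\ge c|A|4^{-n}$.
Since also $v_{n+m}\ge v_nv_m$, Fekete's lemma implies that the limit (\ref{D}) exists, that $D\le2$, and that $v_n\le2^{-Dn}$.
Hence $W_n(t)\le(t/c)2^{-Dn}$.

Next let $j$ be the first index with $u_j\in A$.
Each $u_k$ has conditional density at most $1/\alpha$, so it falls outside $A$ with conditional probability at most $a/8$.
Outside $A$ we have $a|f'|\ge a$.
Therefore
\begin{equation*}
V_n(x,t)\le\left(\frac a8\right)^n+\frac1\alpha\sum_{j<n}\left(\frac a8\right)^jW_{n-j}(ta^{-j}).
\end{equation*}
Since $2^D/8\le1/2$, there is a constant $C_0$ with
\begin{equation}
V_n(x,t)\le C_0\,t\,2^{-Dn}\quad\mbox{for all $x$, $n$, and $t\ge1$.}
\label{upper}
\end{equation}
In the other direction, Eq.~(\ref{mix}) gives $V_{M+n}(x,1/8)\ge c|A|v_n/8$.
So for $0<\epsilon\le1$ we can fix a block length $\ell\ge1/\epsilon$ with
\begin{equation}
V_\ell(x,1/8)\ge2^{-(D+\epsilon)\ell}\quad\mbox{for all $x$.}
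\label{lower}
\end{equation}

We can now prove (A).
Choose $0<b\le\alpha/5$ so small that $4b\ell\le2^{-(D+\epsilon)\ell}$ and that $I=[b,1-b/8]$ contains all preimages of $1/2$ of order less than $K$.
Take $d=2(1+\epsilon)\xi$ and $\theta=\epsilon\xi/2$, which satisfy Eq.~(\ref{dec}).
Place the grid in $I$ so that it comes within $d/2$ of every point of $I$.
Each point of $I$ is then within $\delta=3\xi$ of a marker.
Below, $\xi$ is small compared with all the fixed constants.

The renewal is again planned backward from the target grid point $t_0$.
While $t_k>\alpha$, let $u\in[t_k/4,t_k/2]$ be the smaller preimage of $t_k$.
Take a marker $y$ within $\delta$ of $u$, and put $t_{k+1}=(u-\alpha y)/a$.
This marker maps $t_{k+1}$ exactly to $t_k$.
Since $|t_{k+1}-u|\le\delta/a$, we have $\alpha/5\le t_{k+1}\le0.6\,t_k$.
So we reach $t_k\in[b,\alpha]$ after at most $K_1$ steps, where $K_1$ depends only on $\alpha$.

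Now let $u$ be the larger preimage of $t_k$, so that $b/4\le1-u\le\alpha/2$.
For a constant $0<\kappa\le b/8$, the number $[u-a(1-\kappa)]/\alpha$ lies in $[1/2,1-b/8]$.
Take a marker $y$ within $\delta$ of it, and put $z=(u-\alpha y)/a$.
Then $1-2\kappa\le z\le1$, and a word of at most $K_1+1$ markers carries $z$ exactly to $t_0$.

It remains to come close to $z$ from an arbitrary state $x_0$.
Choose $y_0\in[1/4,3/4]$ with $f^K(u_0)=1/2$, and then $y_k=f^k(u_0)$ for $1\le k<K$.
These letters lie in $I$ and give $x_K=1/2$.
When they are replaced by the nearest markers, we get $x_K=1/2+O(\xi)$.
The larger preimage $u^*$ of $z$ is within $\sqrt\kappa$ of $1/2$.
If $\sqrt\kappa\le\alpha/8$, then $(u^*-ax_K)/\alpha\in I$, and one more marker gives $|u_K-u^*|\le\delta$.
Thus
\begin{equation}
|x_{K+1}-z|\le8(\sqrt\kappa+\delta)\delta\le48\sqrt\kappa\,\xi .
\end{equation}
The remaining steps enlarge this error by at most $4^{K_1+1}$, and we fix $\kappa$ so small that the result is at most $\theta$.
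After padding at the beginning with arbitrary markers, every renewal has the same length $K_r=K+K_1+2$.

The message is sent in $L$ blocks of length $\ell$ per frame, so $P=L\ell+K_r$.
Both parties compute a nominal state $x^\circ$.
It starts each frame at the grid point of the newest marker, and it is driven by the grid values of the markers sent.
The allowed words for a block that starts at $x^\circ$ are the grid words $w$ with $J_\ell(x^\circ,w)\le1/4$.

To count them, note that the words outside $I^\ell$ have volume at most $2b\ell$, which is at most half of the bound (\ref{lower}).
Rounding a word of $I^\ell$ to the grid changes the Lipschitz function $J_\ell$ by $O(\xi)$, and each grid word is obtained from a volume of at most $d^\ell$.
Hence, for every $x^\circ$, there are at least
\begin{equation}
Q=\left\lceil\tfrac12\,2^{-(D+\epsilon)\ell}d^{-\ell}\right\rceil
\end{equation}
allowed words.
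We use the first $Q$ in lexicographic order.
The receiver recovers each word by rounding, and so it recovers its index and the next nominal state.
We have $\ell^{-1}\log Q\ge R(\xi)-4\epsilon$.
With $L=\lceil4K_r\epsilon^{-1}\log(1/\xi)\rceil$, the renewals cost at most $\epsilon$ bits per step, and $\tau_m=qP=O(\xi^{-1}\log(1/\xi))$.
Renaming $\epsilon$ gives the rate in (A).

To prove Eq.~(\ref{sync}), choose $r_0>0$, depending on $\alpha$ and $\ell$, so that $J_\ell\le1/2$ whenever the state and the letters are within $r_0$ of a nominal state and an allowed word.
Consider two trajectories in this neighborhood, whose initial states differ by $e$ and whose letters differ by at most $\zeta$.
After the block they differ by at most
\begin{equation}
e/2+4^{\ell+1}\zeta .
\label{block}
\end{equation}
We first apply this to the transmitter and the nominal trajectory, with $\zeta=\theta$.
It shows that they are within $O(\xi)$ of each other at the start of every block.
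We then apply it to the transmitter and the receiver.
After $j$ blocks their distance is at most $2^{-j}e+O(\zeta)$.
A renewal changes a distance $e$ to at most $4^{K_r}e+O(\zeta)$.
Since $L\ge4K_r$, a whole frame changes $e$ to at most $2^{-L/2}e+O(\zeta)$, with constants independent of $L$.
For small $r$ and $\xi_0$, induction keeps the receiver in the neighborhood where Eq.~(\ref{block}) applies.
Inside a block or a renewal the amplification is bounded, and Eq.~(\ref{sync}) follows.
This completes the proof of (A).

Next we show that the noise forbids any higher rate, which is statement (B).
Let $\gamma=\epsilon/7$, $\eta=\gamma4^{-1/\gamma}/8$, and $\xi\le\eta$.
Fix a drive $y$ produced by the rule.
Let $U_k$ be the set of values of $ax'_k+\alpha\hat y_k$ as the noise varies.
It is an interval, and synchronization means that $|U_k|\le2\eta$.
Also $|U_0|\ge\alpha\xi$ and $|U_{k+1}|\ge a|f(U_k)|$.

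Let $s_k$ be the maximum of $|f'|$ on $U_k$.
If $1/2\notin U_k$, then $|f(U_k)|=|U_k|(s_k-4|U_k|)$ and $s_k\ge8|U_k|$.
If $1/2\in U_k$, then $|f(U_k)|=s_k^2/16$ and $s_k\ge4|U_k|$.
In both cases
\begin{equation}
|f(U_k)|\ge|U_k|\max\{s_k/4,\ s_k-8\eta\}.
\label{len}
\end{equation}
Call the step $k$ critical if $s_k<8\eta/\gamma$.
If more than $\gamma N$ steps are critical, then $\prod_kas_k\le4^N(8\eta/\gamma)^{\gamma N}=1$.
Otherwise we multiply the inequalities (\ref{len}), using $s_k/4$ at the critical steps and $s_k-8\eta\ge(1-\gamma)s_k$ at the others.
Since $|f(U_{N-1})|\le1$, we find
\begin{equation}
\prod_{k<N}as_k\le\frac{4^{\gamma N}}{\alpha\xi(1-\gamma)^N}\le\frac{2^{4\gamma N}}{\alpha\xi}\equiv t .
\end{equation}
Thus every possible received word $\hat y$, for every message, belongs to the single set $G=\{w:J_N(x'_0,w)\le t\}$.
By Eq.~(\ref{upper}), its volume is at most $C_0t2^{-DN}$.

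The decoder may see the signal before clipping.
Reflecting such a signal at $0$ and $1$ gives another possible received word, and hence a point of $G$.
A point $w\in G$ has at most $2^{\nu(w)}$ preimages, where $\nu(w)$ counts its coordinates within $\xi$ of $0$ or $1$.
By H\"older's inequality, the unclipped signals lie in a set $\Omega$ with
\begin{align}
|\Omega|&\le\int_G2^{\nu(w)}dw\le|G|^{1-\gamma}\left(1+2\xi\,2^{1/\gamma}\right)^{\gamma N}\nonumber\\
&\le C_\xi\,2^{(7\gamma-D)N},
\end{align}
where we used $2\xi\,2^{1/\gamma}\le1$ and $D\le2$.
Given any message, the signal has density at most $(2\xi)^{-N}$, and the decoding regions are disjoint.
The probability of correct decoding is therefore at most $|\Omega|(2\xi)^{-N}/\mathcal M$, which gives Eq.~(\ref{conv}).

To evaluate the loss $D$ and prove (C), we return to the white drive.
We use the identity $f'(u)^2=4f(f(u))/f(u)$.
The concavity of $f$, together with $f\le1$, gives
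\begin{equation*}
f(u_k)\ge f(x_k)^af(y_k)^\alpha\ge f(x_k)f(y_k)^\alpha .
\end{equation*}
For $x_0=1/2$ the product telescopes, and
\begin{equation}
J_n\le(2a)^n\prod_{k<n}f(y_k)^{-\alpha/2}.
\end{equation}
The mean of $\log f(y_k)$ is $2-2\log{\rm e}$, and $\log a\le-\alpha\log{\rm e}$.
By the law of large numbers, $V_n(1/2,2^{(1-\alpha+\epsilon)n})\to1$ for every $\epsilon>0$.
Comparison with Eq.~(\ref{upper}) gives $D\le1-\alpha$.

Given $x_k$, the mean of $\ln(a|f'(u_k)|)$ is
\begin{equation*}
\ln4a+\frac12\int_{-1}^1\ln|az+\alpha w|\,dw,\qquad z=1-2x_k .
\end{equation*}
It is even in $z$ and increases with $|z|$, so it is at most
\begin{equation}
\ln4a-1-\frac{a-\alpha}{2\alpha}\ln|a-\alpha| .
\end{equation}
For $\alpha\ge1/2$ this does not exceed $\ln2-1$.
For $0.46\le\alpha\le1/2$ it does not exceed $\ln2.16-1+(0.08/0.92)\ln12.5<-0.01$.
The conditional variances are bounded, so Chebyshev's inequality for martingales gives $v_n\to1$.
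Hence $D=0$ for $\alpha\ge0.46$.

For weak coupling, fix $0<\beta<1$, $\mu=(1+\beta)/2$, and $\mu<p<1$.
Let $\varphi_k$ be the density of $u_k$ weighted by $J_k^{-\beta}$, so that $V_n(x,1)\le\int\varphi_n$.
If $u_\pm$ are the two preimages of $x$, then $|f'(u_\pm)|=4\sqrt{1-x}$, and
\begin{equation}
\varphi_{k+1}(u)=\frac{a^{-\beta}}{4^{2\mu}\alpha}\int_{X(u)}\frac{\varphi_k(u_+)+\varphi_k(u_-)}{(1-x)^{\mu}}\,dx .
\label{transfer}
\end{equation}
Here $X(u)=\{x\in[0,1]:0<u-ax<\alpha\}$.
This interval has length at most $\alpha/a$, and $|x-u|\le\alpha$ on it.
We try $\varphi=(f+\sigma)^{-p}$, with $\sigma=T\alpha$ and $T=\ln(1/\alpha)$.
We claim that, uniformly in $u$ as $\alpha\to0$,
\begin{equation}
\frac1\alpha\int_{X(u)}\frac{dx}{(x+\sigma)^p(1-x)^\mu}\le[1+o(1)]\,4^p\varphi(u).
\label{claim}
\end{equation}

If $1-u\ge T\sigma$, the left side is at most $[1+o(1)][(u+\sigma)(1-u)]^{-p}$.
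In this case $f(u)+\sigma\le4[1+o(1)](u+\sigma)(1-u)$.
Indeed, $\sigma\le4\sigma(1-u)$ for $u\le1/2$, and $\sigma\le f(u)/2T$ for $u>1/2$.
If instead $1-u<T\sigma$, the left side is $O(\alpha^{-\mu})$, whereas $\varphi(u)\ge(5T^2\alpha)^{-p}$ is of larger order.
This proves Eq.~(\ref{claim}).

One step of Eq.~(\ref{transfer}) therefore maps $\varphi$ to a function no larger than $2^{-\beta+2(p-\mu)+o(1)}\varphi$.
Since $\varphi_0\le1/\alpha$ is bounded by a multiple of $\varphi$, we get $D\ge\beta-2(p-\mu)-o(1)$.
Letting $p\to\mu$ and $\beta\to1$ completes the proof of (C).
The limiting loss of one bit equals the Kolmogorov-Sinai entropy of the uncoupled map.

We turn finally to eavesdropping.
If the rules are public and the eavesdropper's noise amplitude $\xi_E$ is at most $\xi$, she decodes whatever the receiver decodes without error.
Shuffling the time order cannot prevent this, and a key is needed.
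A key stream can be added to the word indices modulo $Q$, which does not affect (A) because (A) holds for all messages.
The secrecy is then that of the key stream.

Suppose instead that $\xi<\xi_E<\xi_0$, and that her noise is independent and uniform.
Then no key is needed.
Decrease $\xi_0$ so that $C\xi_0\le\eta$.
By Eq.~(\ref{sync}), a receiver fed with her signal would stay synchronized, so (B) applies to her channel.
Let $N$ be a multiple of $P$, and use the code (A) to send a uniform string $S$ of $k=\lfloor[R(\xi)-\epsilon]N\rfloor$ bits.
The loss $D$ cancels, and her best probability of guessing $S$ is
\begin{equation}
p_g=O\!\left(2^{-[\log(\xi_E/\xi)-2\epsilon]N}\right).
\end{equation}

We now follow the standard hashing method for wiretap channels \cite{BTV}.
Let the plaintext be the first $k'=\lfloor[\log(\xi_E/\xi)-3\epsilon]N\rfloor$ bits of the product $\chi S$ in the field of $2^k$ elements, where $\chi\ne0$ is public.
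To send a plaintext, the transmitter draws $S$ uniformly among its preimages.
These maps form a universal family.
The leftover hash lemma \cite{LHL} states that, on average over such a family, the pair formed by the hash value and her observation is within total variation distance $\frac12(2^{k'}p_g)^{1/2}$ of a pair in which the hash value is uniform and independent.
Fix a $\chi$ that does at least as well as the average, and discard the worse half of the plaintexts.
Her observations for any two remaining plaintexts are then within distance $O(2^{-\epsilon N/2})$, whatever her computing power.

The secret rate thus approaches $\log(\xi_E/\xi)$ at every coupling.
When $\xi_E/\xi$ is an integer, this rate is optimal.
Her noise then has the law of the receiver's noise plus an independent variable, and Wyner's bound \cite{Wyner} limits the secret rate to the largest difference of the two mutual informations.
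That difference is at most $\log(\xi_E/\xi)$, since adding an independent variable cannot lower the entropy of the signal.

In conclusion, we have found the small-noise capacity of communication through the delay time of two synchronized logistic maps, together with a modulation that attains it without error.
Weak coupling does not prevent synchronization and costs less than one bit per step.
The buffer is within a logarithmic factor of the shortest possible, since a rate $R$ requires $\tau_m\ge2^R$.
The scheme needs a prepared initial history and a common frame clock, and its decoder uses the public grid in place of the receiver's noisy copies of the markers.
For general $\alpha$ the synchronization is local and we have not estimated $\xi_0$, although a receiver can enter the basin by setting its state to the known grid point at the start of a frame.
We have no closed form for $D(\alpha)$ below $\alpha=0.46$, and the corresponding capacity for chaotic flows remains open.

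\end{document}
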